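\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm{E}}
\def\P{\mathrm{P}}
\def\d{\mathrm{d}}
\def\i{\mathrm{i}}
\def\var{\mathrm{var}}
\def\tr{\mathrm{tr}}

\begin{document}

\title{An optimal two-sample test for long memory parameters under an arbitrary common spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a test and a confidence interval for the difference $\delta=d_1-d_2$ of the memory parameters of two time series. They use only a bound $L\lambda^\beta$ on the deviation of the log-ratio of the two spectra from $c-2\delta\log\lambda$ near the origin. For jointly Gaussian series the level is guaranteed at every sample size, with no condition on the individual spectra or on the dependence between the samples. Integrated and cointegrated series are included. For all doubling spectral measures the length of the interval has the minimax order $n^{-\beta/(2\beta+1)}$, and the order $n^{-1/2}$ if $L=0$, although neither $d_1$ nor $d_2$ can be estimated uniformly consistently in this class. For regularly varying spectra the test attains the exact asymptotic power envelope of a statistician who knows the common part of the spectra and the coherency. The asymptotic level and power are the same for non-Gaussian linear processes.
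\end{abstract}

\section{Introduction}

Joint modelling of persistent time series usually begins by asking whether they have the same memory. Equality of the memory parameters is a prerequisite for fractional cointegration (Robinson and Yajima~(2002)). It is predicted by models in which memory passes from trade durations to counts (Deo et al.~(2009)). For two stretches of one series, it is the null hypothesis of a change-point test.

Most tests of $d_1=d_2$ estimate both parameters and compare the estimates. See Robinson~(1995), Lobato~(1999), Shimotsu~(2007) and, for possibly cointegrated series, Robinson and Yajima~(2002), Hualde~(2013). Their theory assumes that each spectral density has the form $\lambda^{-2d_i}(c_i+O(\lambda^\gamma))$. It gives at best the rate $n^{-\gamma/(2\gamma+1)}$, which is optimal for a single parameter (Giraitis et al.~(1997)). If the spectrum is only regularly varying, the optimal rate for a single parameter can be extremely slow (Soulier~(2009)). Over still larger classes the estimation problem is ill-posed (P\"otscher~(2002)).

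Lavancier et al.~(2010) compare two rescaled variance statistics instead. Their test for dependent samples assumes $d_i\in[0,1/2)$ and a long-run correlation different from $\pm1$. As with the tests above, its level is justified asymptotically, for each fixed process. They found that the bandwidth should depend on the \emph{difference} between the two short memory components. They left open the nonstationary case and the comparison of several series.

The present paper shows that the comparison problem is governed by the ratio of the spectra alone, and solves it under the single assumption
\begin{equation}\label{intro}
\Big|\log\frac{f_1(\lambda)}{f_2(\lambda)}-c+2\delta\log\lambda\Big|\le L\lambda^\beta\quad\text{near }\lambda=0,\qquad \delta=d_1-d_2 .
\end{equation}
There are three main results.

\begin{itemize}
\item \emph{Level} (Theorem \ref{level}). A finite-sample error bound holds for all bivariate stationary Gaussian processes satisfying (\ref{intro}). The spectra may have atoms, gaps and poles, and the cross-spectrum is unrestricted.

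\item \emph{Rate} (Theorem \ref{rate}). For doubling spectral measures, $\delta$ is determined at the minimax rate $n^{-\beta/(2\beta+1)}$, where $\beta$ is the smoothness of the ratio. No smoothness of the individual spectra is needed. Thus two memory parameters can be compared at a polynomial rate, even at the rate $n^{-1/2}$, when neither of them can be estimated. Without doubling, at most a logarithmic factor is lost, provided that the spectra are not too small near the origin.

\item \emph{Power} (Theorem \ref{power}). For regularly varying spectra the test is asymptotically maximin, including the constant. The finite-sample guarantee and the ignorance of the common spectrum cost no power in the limit.
\end{itemize}

Several ingredients are classical. Periodogram ratios were used to remove a common spectrum by Coates and Diggle~(1986) and Fokianos and Savvides~(2008). Pooled and tapered log-periodogram regression goes back to Robinson~(1995) and Velasco~(1999). Adding the worst-case bias to the critical value, and deriving the weights from a least favourable pair, follow Donoho~(1994) and Armstrong and Koles\'ar~(2018). Studentization by independent group statistics is related to Ibragimov and M\"uller~(2010).

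The usual analysis of such statistics approximates the periodogram by independent exponential variables, which requires a smooth spectrum. We avoid this approximation. The expected logarithm of a Gaussian quadratic form is monotone in the covariance matrix, and this bounds the bias exactly for any spectrum. Disjoint frequency bands are exactly independent, and the leakage between them can be controlled from the data.

Section \ref{construction} defines the procedure and states the three theorems. Section \ref{linear} extends the asymptotic level and power to non-Gaussian linear processes. Section \ref{conclusion} lists what remains open. All proofs are in the Appendix.

\smallskip

\noindent{\bf Notation.} $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. We write $\rightarrow_p$ and $\rightarrow_{\rm law}$ for convergence in probability and in distribution, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $\|\cdot\|$ for the Euclidean or operator norm. The constants $C,c'>0$ may change from line to line.

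\section{Construction of the test and its optimality}\label{construction}

\subsection{Assumptions and the basic inequality}

Let $(X_1(t),X_2(t))$, $t\in\Z$, be a real, centered, stationary bivariate sequence, observed for $t=1,\dots,n$. It is Gaussian except in Section \ref{linear}. Write
$$
X_i(t)=\int_{-\pi}^{\pi}e^{\i t\lambda}Z_i(\d\lambda),\qquad F_i(\d\lambda)=\E|Z_i(\d\lambda)|^2,\qquad v_i=\E X_i^2(0).
$$
Fix $L\ge0$, $\beta>0$ and a bandwidth $\lambda_0\in(0,\pi)$.

\bigskip
\noindent\underline{\sc Assumption R$(\delta)$}\ \ On $(0,\lambda_0]$ we have $F_1(\d\lambda)=e^{\theta(\lambda)}F_2(\d\lambda)$, where for some $c\in\R$
\begin{equation}\label{R}
\theta(\lambda)=c-2\delta\log\lambda+r(\lambda),\qquad |r(\lambda)|\le L\lambda^\beta .
\end{equation}

\begin{remark}{\rm
If the spectral densities are regularly varying at zero with indices $-2d_i$, then $\delta=d_1-d_2$. The assumption also makes sense when $d_1$ and $d_2$ do not exist. Differencing multiplies both spectra by the same factor and leaves (\ref{R}) unchanged. Nonzero means, polynomial trends and $d_i\ge1/2$ are therefore covered by applying the procedure to sufficiently high differences.}
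\end{remark}

Choose a real taper with $\sum_{t=1}^nh_t^2=1$ and put
$$
H(u)=\sum_{t=1}^nh_te^{\i tu},\qquad \lambda_j=\frac{2\pi j}{n},\qquad w_i(j)=\sum_{t=1}^nh_tX_i(t)e^{-\i t\lambda_j}.
$$
Choose positive integers $G,B,M$ with $M$ dividing $B$. Let $p=B+2G$ and $\nu_k=\lambda_{kp}$, and define the \emph{bands} $J_k=(\nu_k,\nu_{k+1}]$. Let $K$ be the largest integer with $\nu_{2K+2}\le\lambda_0$, and assume $K\ge2$.

In each band $J_k$, $2\le k\le 2K+1$, keep the $B$ central indices $kp+G<j\le kp+G+B$ and split them into \emph{groups} $g$ of $M$ consecutive indices. Set
$$
Q_i(g)=\sum_{j\in g}|w_i(j)|^2,\qquad x_k=\frac MB\sum_{g\ {\rm in}\ J_k}\log\frac{Q_1(g)}{Q_2(g)} .
$$
Neighbouring bands are paired:
\begin{equation}\label{yD}
y_k=\frac{x_{2k}+x_{2k+1}}2,\qquad D_k=\frac{x_{2k}-x_{2k+1}}2,\qquad k=1,\dots,K.
\end{equation}
Take nonrandom weights with $\sum a_k=0$ and $-2\sum a_k\log k=1$, let $a^*=\max|a_k|$, and define
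\begin{equation}\label{est}
\hat\delta=\sum_{k=1}^Ka_ky_k,\qquad \hat\sigma^2=\sum_{k=1}^Ka_k^2D_k^2+\sqrt K\,(a^*)^2,\qquad
b(\delta)=\sum_{k=1}^K|a_k|\Big(L\nu_{2k+2}^\beta+\frac{2|\delta|}k\Big).
\end{equation}
Finally, the leakage of the taper and the sample variances are
$$
\ell=\max_{\lambda_G\le|u|\le\pi}|H(u)|^2,\qquad s_i^2=\frac1n\sum_{t=1}^nX_i^2(t).
$$
We denote by $\mathcal C$ the observable event that
$$
Q_i(g)>n^{10}\,\ell\,s_i^2\qquad\text{for $i=1,2$ and all groups }g .
$$

\begin{theorem}\label{level}
There is an absolute constant $C_0$ with the following property. For every $n$, every choice of the taper, $G,B,M$ and the weights, every $z\ge1$, and every centered stationary bivariate Gaussian process satisfying Assumption R$(\delta)$,
\begin{equation}\label{main}
\P\big(\mathcal C\ \text{occurs and}\ \hat\delta-\delta>b(\delta)+z\hat\sigma\big)\ \le\ 1-\Phi(z)+C_0K^{-1/7}.
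\end{equation}
The same bound holds with $\delta-\hat\delta$ in place of $\hat\delta-\delta$.
\end{theorem}

\subsection{Testing procedures}

For $0<\alpha\le0.15$, define $z(\alpha)$ by $1-\Phi(z(\alpha))=\alpha-C_0K^{-1/7}$. If the right-hand side is not positive, put $z(\alpha)=\infty$.

\medskip
\noindent{\it Testing $d_1=d_2$ against $d_1>d_2$.} The null hypothesis is rejected when
\begin{equation}\label{test}
\mathcal C\ \text{occurs and}\quad \hat\delta>b(0)+z(\alpha)\hat\sigma .
\end{equation}
By Theorem \ref{level}, the level is at most $\alpha$ for every $n$.

\medskip
\noindent{\it Confidence interval and two-sided test.} Let
\begin{equation}\label{CI}
I_n=\big\{\delta_0:\ |\hat\delta-\delta_0|\le b(\delta_0)+z(\alpha/2)\hat\sigma\big\}
\end{equation}
if $\mathcal C$ occurs, and $I_n=\R$ otherwise. Then $\P(\delta\in I_n)\ge1-\alpha$. The two-sided test rejects when $0\notin I_n$.

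\medskip
\noindent{\it More than two series.} Compare each series with the first one and divide $\alpha$ by the number of comparisons. The intervals hold simultaneously, whatever the dependence between the series.

\begin{remark}{\rm
Let $X_1(t)=Y(t)$ and $X_2(t)=Y(t+n)$ be the two halves of one sample. If $Y$ is centered, stationary and Gaussian, then R$(0)$ holds with $L=0$. Hence (\ref{CI}) gives a test for a change of memory whose level is valid for \emph{every} such $Y$. Taking for $X_2$ a simulated white noise gives a finite-sample interval for a single memory parameter.}
\end{remark}

\subsection{Length of the interval and asymptotic power}

Fix a smooth probability density $\varpi$ on $\R$, supported in $[0,1]$, whose Fourier transform is $O(e^{-c'\sqrt{|u|}})$. An example is a multiple of $\exp(-1/(x(1-x)))$. For $0<\eta\le1/4$ let $h_t$ be proportional to $h(t/n)$, where $h$ is the convolution of ${\bf 1}_{[0,1-\eta]}$ with $\eta^{-1}\varpi(\cdot/\eta)$. Then $0\le h\le1$ and $h=1$ on $[\eta,1-\eta]$. Poisson summation gives, for $\eta n\ge1$,
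\begin{equation}\label{H}
|H(u)|\le C\sqrt n\,\exp\big(-c'\sqrt{\eta n|u|}\big),\qquad |u|\le\pi .
\end{equation}
From now on $G=\lceil\log^4n\rceil$ and $m=n\lambda_0$.

\bigskip
\noindent\underline{\sc Design I}\ \ $\eta=1/4$, $B=G$, $M=1$, and the $a_k$ are the least squares weights for the regression on $-2\log k$ with an intercept.
\bigskip

Let $I(\lambda,u)$ be the arc of the circle with center $\lambda$ and radius $u$.

\begin{theorem}\label{rate}
Use Design I with $n^{-1+\varepsilon}\le\lambda_0\le1$. Let R$(\delta)$ hold with $|\delta|\le D$, and let $v_1,v_2>0$. The bounds below are uniform over all Gaussian processes satisfying the stated conditions with given $\varepsilon,D,\Lambda$.

\smallskip
\noindent(i) Suppose $F_i(I(\lambda,1/n))\ge n^{-D}v_i$ for $\lambda\in(0,\lambda_0]$, $i=1,2$. Then $|\hat\delta-\delta|$ and the length of $I_n$ are
$$
O_p\big(L\lambda_0^\beta+m^{-1/2}\log^2n\big).
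$$

\noindent(ii) Suppose that the spectral measures are doubling:
\begin{equation}\label{doubling}
F_i(I(\lambda,2u))\le\Lambda\,F_i(I(\lambda,u)),\qquad \lambda\in(0,\lambda_0],\ u>0,\ i=1,2.
\end{equation}
Then $|\hat\delta-\delta|$ and the length of $I_n$ are $O_p(L\lambda_0^\beta+m^{-1/2})$.
\end{theorem}

For $L>0$, the choice $\lambda_0=(L^2n)^{-1/(2\beta+1)}$ in (ii) gives the rate $L^{1/(2\beta+1)}n^{-\beta/(2\beta+1)}$. Theorem \ref{power} (ii), with $f$ constant and $\rho=0$, shows that this rate cannot be improved. For $L=0$, the choice $\lambda_0=1$ gives $n^{-1/2}$.

\begin{remark}{\rm
Condition (\ref{doubling}) allows $|\lambda|^{-2d}$ times any measurable function bounded away from $0$ and $\infty$, further poles, and even singular measures. The individual memory parameters cannot be estimated uniformly consistently under it. Indeed, multiply the spectra of two independent white noises by $\min(1,n^2|\lambda|)^{1/2}$. This preserves their ratio and the doubling property, and it moves both $d_i$ by $1/4$. It changes the covariance matrix of the sample by $O(1/n)$ in Hilbert--Schmidt norm, so the two laws are asymptotically indistinguishable.}
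\end{remark}

We turn to the exact power, with $L>0$. Any spectral density matrix with positive diagonal can be written as
\begin{equation}\label{family}
f(\lambda)\begin{pmatrix}e^{\theta(\lambda)/2}&\rho(\lambda)\\ \overline{\rho(\lambda)}&e^{-\theta(\lambda)/2}\end{pmatrix},\qquad 0<\lambda\le\pi,
\end{equation}
where $f=\sqrt{f_1f_2}$ is the common part and $\rho$ is the coherency.

\bigskip
\noindent\underline{\sc Assumption V$(d,\rho_0)$}\ \ The function $f$ is regularly varying at zero with index $-2d>-1$, and it is bounded away from $0$ and $\infty$ on compact subsets of $(0,\pi]$. Moreover, $\rho(\lambda)\to\rho_0\in\mathbb C$ as $\lambda\downarrow0$.
\bigskip

Fix such $f$ and $\rho$, and a number $0<\delta^*<1-2d$. For $0\le\delta\le\delta^*$, let $\mathcal P(\delta)$ be the set of Gaussian laws (\ref{family}) for which $\theta$ satisfies (\ref{R}) on $(0,\pi]$. Define
\begin{equation}\label{chi}
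\chi(u)={\rm sign}(\gamma-\log u)\,\big(|\gamma-\log u|-u^\beta\big)_+,\qquad \kappa_\beta=\int_0^\infty\chi^2(u)\,\d u,
\end{equation}
where $\gamma$ is chosen so that $\int_0^\infty\chi=0$. Such a $\gamma$ exists, because the integral is continuous in $\gamma$ and tends to $\pm\infty$ as $\gamma\to\pm\infty$. The support of $\chi$ is bounded; let $u_\beta$ be its right endpoint. Consider alternatives $\delta_n>0$ with
\begin{equation}\label{local}
\frac{\kappa_\beta}{\pi}\,L^{-1/\beta}\,n\,\delta_n^{2+1/\beta}\ \to\ \tau^2,\qquad 0<\tau<\infty,
\end{equation}
and put $\lambda_*=(\delta_n/L)^{1/\beta}$.

\bigskip
\noindent\underline{\sc Design II}\ \ $\lambda_0=u_\beta\lambda_*$, $\eta=1/\log n$, $M=B=\lceil m^{1/4}\rceil$, and the $a_k$ are proportional to the numbers $\chi(\nu_{2k}/\lambda_*)$, $1\le k\le K$, minus their average.
\bigskip

This design depends on neither $f$ nor $\rho$.

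\begin{theorem}\label{power}
Let Assumption V$(d,\rho_0)$ and (\ref{local}) hold, and put
$$
\pi_\alpha=\Phi\Big(\frac{\tau}{\sqrt{1-|\rho_0|^2}}-z_\alpha\Big),
$$
with $\pi_\alpha=1$ if $|\rho_0|=1$.

\smallskip
\noindent(i) The test (\ref{test}) with Design II satisfies
$$
\liminf_{n\to\infty}\ \inf_{\delta_n\le\delta\le\delta^*}\ \inf_{\P\in\mathcal P(\delta)}\P(\text{\rm rejection})\ \ge\ \pi_\alpha .
$$

\noindent(ii) Suppose also that $|d|<1/2$ and $\sup|\rho|<1$. Then every sequence of tests of asymptotic level at most $\alpha$ over $\mathcal P(0)$ satisfies
$$
\limsup_{n\to\infty}\ \inf_{\P\in\mathcal P(\delta_n)}\P(\text{\rm rejection})\ \le\ \pi_\alpha .
$$
These tests may depend on $f$ and $\rho$.
\end{theorem}

\begin{remark}{\rm
The optimal bandwidth $u_\beta(\delta_n/L)^{1/\beta}$ involves the spectra only through the bound on their ratio. This gives an exact form to the observation of Lavancier et al.~(2010) mentioned in the Introduction. Some bound of this kind is indispensable: by (ii), the power envelope decreases to $\alpha$ as $L$ grows. The case $|\rho_0|=1$ includes cointegration, where the usual Wald statistic degenerates. There the test (\ref{test}) keeps its level, and its power tends to one for every $\tau>0$.}
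\end{remark}

\section{Extension to non-Gaussian bivariate linear processes}\label{linear}

Let
\begin{equation}\label{Lin}
(X_1(t),X_2(t))^\top=\sum_{s\in\Z}\Psi(t-s)\xi(s),
\end{equation}
where the real $2\times2$ matrices $\Psi(s)$ are square summable. The vectors $\xi(s)\in\R^2$ are i.i.d., with zero mean, identity covariance matrix and finite moments of all orders.

\begin{proposition}\label{nonG}
Fix the law of $\xi(0)$, and let Assumption V$(d,\rho_0)$ with $|\rho_0|<1$ and (\ref{local}) hold. Consider all processes (\ref{Lin}) whose spectral density matrix is that of a law in $\mathcal P(\delta)$, $0\le\delta\le\delta^*$. Uniformly over them, the rejection probability of (\ref{test}) with Design II differs from its Gaussian counterpart by $o(1)$.
\end{proposition}

In particular, the asymptotic level is at most $\alpha$, and the asymptotic power is at least $\pi_\alpha$.

\begin{example}{\rm
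Let $X_i$ be FARIMA$(1,d_i,0)$ with autoregressive parameter $\phi_i\in[0,1)$ and with arbitrarily correlated innovations. Then R$(d_1-d_2)$ holds on $(0,1]$ with $\beta=2$ and
$$
L=\Big|\frac{\phi_1}{(1-\phi_1)^2}-\frac{\phi_2}{(1-\phi_2)^2}\Big|+\frac{|d_1-d_2|}{10}.
$$
If $\phi_1=\phi_2$, then $L=0$ under the null hypothesis, however close the common root is to one. The value of $L$ does not change if both series are passed through any common filter.}
\end{example}

\section{Concluding remarks}\label{conclusion}

The difficulty of comparing two memory parameters is determined by the ratio of the spectra and by the coherency. A tapered log-periodogram regression on separated bands has a guaranteed level for every stationary or integrated Gaussian pair satisfying (\ref{R}). It attains the minimax rate for doubling spectra and the exact power envelope for regularly varying ones.

The results have the following limits. The finite-sample bound uses Gaussianity, and for linear processes the guarantee is only asymptotic. The constant $C_0$, the guard width $G$ and the threshold in $\mathcal C$ were chosen to keep the proofs short. They are conservative, and no claim is made about power in moderate samples. We have not determined whether a logarithmic loss is necessary in Theorem \ref{rate} (i), nor the optimal rate when $|\rho_0|=1$.

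\section{Appendix. Auxiliary lemmas and proofs}

Subsection \ref{aux} contains two lemmas, in which all constants are absolute. Subsection \ref{proofs} proves the three theorems, and Subsection \ref{prooflin} proves Proposition \ref{nonG}.

\subsection{Logarithms of quadratic forms and self-normalized sums}\label{aux}

\begin{lemma}\label{logQ}
(i) Let $Q$ be the squared norm of a nonzero centered Gaussian vector, and let $\bar Q=Q/\E Q$. Then
$$
\E\bar Q^{\pm1/4}\le2,\qquad \P(\bar Q\le\varepsilon)\le2\varepsilon^{1/4},\qquad \E e^{|\log Q-\E\log Q|/4}\le4 .
$$
(ii) Let $Q_1,Q_2$ be two such variables, and suppose that the covariance matrices of the vectors satisfy $e^{\theta_-}\Sigma_2\le\Sigma_1\le e^{\theta_+}\Sigma_2$. Then, whatever the joint law,
$$
\theta_-\le\E\log(Q_1/Q_2)\le\theta_+ .
$$
\end{lemma}

\noindent{\bf Proof.} $Q$ is distributed as $\sum\mu_l\epsilon_l^2$, where the $\epsilon_l$ are independent $N(0,1)$ and the $\mu_l$ are the ordered eigenvalues of the covariance matrix. Jensen's inequality gives $\E\bar Q^{1/4}\le1$ and $\E\bar Q^{-1/4}\le\E|\epsilon_1|^{-1/2}<2$. The second bound is Markov's inequality. For an independent copy $Q'$,
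$$
\E e^{|\log Q-\E\log Q|/4}\le\E e^{|\log Q-\log Q'|/4}\le2\,\E\bar Q^{1/4}\,\E\bar Q^{-1/4}\le4 .
$$
In (ii), the expectation is $\E\log Q_1-\E\log Q_2$ and depends only on the marginal laws. By Weyl's monotonicity theorem, the ordered eigenvalues satisfy $e^{\theta_-}\mu_{2l}\le\mu_{1l}\le e^{\theta_+}\mu_{2l}$, and the claim follows. \hfill$\Box$

\medskip
We use the nonuniform Berry--Esseen bound of Bikelis~(1966). If $S$ is a sum of independent centered variables $Y_k$ and $\sigma^2=\var S>0$, then
\begin{equation}\label{Bik}
|\P(S\le x)-\Phi(x/\sigma)|\le C(\sigma+|x|)^{-3}\sum_k\E|Y_k|^3 .
\end{equation}

\begin{lemma}\label{SN}
Let $x_2,\dots,x_{2K+1}$ be independent, with $\E e^{|x_k-\E x_k|/8}\le4$ and arbitrary means. Define $y_k,D_k,\hat\sigma$ by (\ref{yD}) and (\ref{est}). Put $S=\sum a_k(y_k-\E y_k)$, $\sigma^2=\var S$ and $T=16\log K$. Then
\begin{equation}\label{third}
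\sum_k\E|a_k(y_k-\E y_k)|^3\le C\big(Ta^*\sigma^2+(a^*)^3\big),
\end{equation}
and for $z\ge1/2$,
$$
\P(S>z\hat\sigma)\le1-\Phi(z)+CK^{-1/7}.
$$
\end{lemma}

\noindent{\bf Proof.} By scaling we may take $a^*=1$. Let $Y$ be one of $y_k-\E y_k$ and $D_k-\E D_k$. By convexity, $\E e^{|Y|/8}\le4$. Hence $\var Y\le C$ and
\begin{equation}\label{tail}
\E\big[(1+|Y|^3){\bf 1}_{|Y|>T}\big]\le Ce^{-T/16}=C/K .
\end{equation}
This gives (\ref{third}). For the second claim we may assume that $K$ is large and $\sigma>0$.

Let $W_k=\min(D_k^2,4T^2)$. We claim that
$$
\E W_k\ge\var D_k-C/K .
$$
If $|\E D_k|\le T$, then $W_k=D_k^2$ on the event $|D_k-\E D_k|\le T$, and the claim follows from (\ref{tail}). If $|\E D_k|>T$, then $W_k\ge T^2/4$ with probability at least $1-4/K$, so $\E W_k\ge T^2/8\ge\var D_k$.

By independence, $\var D_k=\var y_k$. Therefore $W=\sum a_k^2W_k$ satisfies $\E W\ge\sigma^2-C$ and $\var W\le4T^2\E W$. For $0<\varepsilon\le1/2$, Chebyshev's inequality gives
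$$
\P\big(W+\sqrt K<(1-\varepsilon)(\E W+\sqrt K)\big)\le\frac{4T^2\E W}{\varepsilon^2(\E W+\sqrt K)^2}\le\frac{T^2}{\varepsilon^2\sqrt K}.
$$
Outside this event, $\hat\sigma^2\ge s^2:=(1-\varepsilon)(\sigma^2+\sqrt K/2)$. By (\ref{Bik}) and (\ref{third}),
$$
\P(S>zs)\le1-\Phi(z\sqrt{1-\varepsilon})+C\frac{T\sigma^2+1}{(\sigma+zs)^3}\le1-\Phi(z)+C\varepsilon+CTK^{-1/4}.
$$
With $\varepsilon=(TK^{-1/4})^{2/3}$, the total error is at most $C(\log K)^{2/3}K^{-1/6}\le CK^{-1/7}$. \hfill$\Box$

\subsection{Proofs of the theorems}\label{proofs}

\noindent{\bf Proof of Theorem \ref{level}.} We may assume $n\ge48$, by enlarging $C_0$, and $v_1,v_2>0$, since otherwise $\P(\mathcal C)=0$. We have $w_i(j)=\int H(\lambda-\lambda_j)Z_i(\d\lambda)$. For a retained index $j$ in the band $J_k$, define
$$
w_i^\circ(j)=\int_{J_k\cup(-J_k)}H(\lambda-\lambda_j)Z_i(\d\lambda).
$$
A superscript $\circ$ marks any statistic computed from these coefficients. The sets $J_k\cup(-J_k)$ are symmetric and disjoint, and the bivariate process is Gaussian. Hence the families $(w_i^\circ(j))$ belonging to different bands are independent.

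\smallskip
\emph{Leakage.} Outside $J_k$ we have $|H(\lambda-\lambda_j)|^2\le\ell$, so $\E|w_i(j)-w_i^\circ(j)|^2\le\ell v_i$. Let $\Omega$ be the event that, for $i=1,2$,
$$
s_i^2>n^{-4}v_i\qquad\text{and}\qquad\sum_j|w_i(j)-w_i^\circ(j)|^2\le n^2\ell v_i .
$$
By Lemma \ref{logQ} (i) and Markov's inequality, $\P(\Omega^c)\le6/n$. On $\Omega\cap\mathcal C$, every group satisfies
$$
\sum_{j\in g}|w_i(j)-w_i^\circ(j)|^2\le n^6\ell s_i^2<n^{-4}Q_i(g).
$$
If some $Q_i^\circ(g)$ vanishes almost surely, then $\Omega\cap\mathcal C$ is a null event and (\ref{main}) holds. Otherwise $|x_k-x_k^\circ|\le6n^{-2}$ on $\Omega\cap\mathcal C$. Since $K\le n$ and $\hat\sigma^\circ\ge a^*$, it follows that
\begin{equation}\label{close}
|\hat\delta-\hat\delta^\circ|+|\hat\sigma-\hat\sigma^\circ|\le12\,\hat\sigma^\circ/n\qquad\text{on }\Omega\cap\mathcal C .
\end{equation}

\emph{Bias.} Regard $(w_i^\circ(j),\,j\in g)$ as a vector in $\R^{2M}$. The variance of a real linear functional of it is the integral over $J_k\cup(-J_k)$, with respect to $F_i$, of a nonnegative function that does not depend on $i$. Thus Lemma \ref{logQ} (ii) applies, and
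\begin{equation}\label{bracket}
\inf_{J_k}\theta\ \le\ \E x_k^\circ\ \le\ \sup_{J_k}\theta .
\end{equation}
On $J_{2k}\cup J_{2k+1}$ we have $0\le\log\lambda-\log(k\nu_2)\le1/k$. By (\ref{R}) and the two constraints on the weights,
\begin{equation}\label{bias}
|\E\hat\delta^\circ-\delta|\le b(\delta),\qquad |\E D_k^\circ|\le L\lambda_0^\beta+|\delta|/k .
\end{equation}

\emph{Fluctuations.} The variable $(x_k^\circ-\E x_k^\circ)/2$ is a convex combination of the variables $\pm(\log Q_i^\circ(g)-\E\log Q_i^\circ(g))$. By Lemma \ref{logQ} (i), the $x_k^\circ$ satisfy the hypothesis of Lemma \ref{SN}. By (\ref{close}) and (\ref{bias}), on $\Omega$ the event in (\ref{main}) implies
$$
\hat\delta^\circ-\E\hat\delta^\circ>z(1-24/n)\hat\sigma^\circ .
$$
Lemma \ref{SN} now gives (\ref{main}), because $\Phi(z)-\Phi(z(1-24/n))\le C/n$. The other tail is treated in the same way. \hfill$\Box$

\bigskip
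We record some facts common to Designs I and II. By (\ref{H}), $\ell$ is smaller than every negative power of $n$. Consequently,
\begin{equation}\label{check}
\P(\mathcal C)\to1\quad\text{if}\quad \E Q_i^\circ(g)\ge c'n^{-D}v_i\ \text{ for all } i,g .
\end{equation}
Indeed, $\E Q_i(g)\ge\E Q_i^\circ(g)$. By Lemma \ref{logQ} (i), with probability $1-O(1/n)$ all $Q_i(g)$ exceed $n^{-8}\E Q_i(g)$, while $s_i^2\le nv_i$.

Next, $K\sim m/(4\pi p)$, and Riemann sums show that $|a_k|\le C(1+\log(K/k))/K$. Hence
\begin{equation}\label{weights}
\sum|a_k|\le C,\quad \sum a_k^2\le\frac CK,\quad \sum a_k^4\le\frac C{K^3},\quad a^*\le\frac{C\log K}K,\quad \sum\frac{|a_k|}k\le\frac{C\log^2K}K .
\end{equation}
In both designs $K\ge c'm^{3/4}$ for large $n$. Write $\sigma^2=\var\,\hat\delta^\circ$. Then (\ref{bias}) and (\ref{weights}) give, for bounded $\delta$,
\begin{equation}\label{Esigma}
b(\delta)\le CL\lambda_0^\beta+o(m^{-1/2}),\qquad \E(\hat\sigma^\circ)^2=\sigma^2+O(L^2\lambda_0^{2\beta}/K)+o(1/m).
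\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{rate}.} The taper is nonnegative, so $|H(u)|\ge c'\sqrt n$ for $|u|\le1/n$. Therefore
\begin{equation}\label{lowvar}
\E|w_i^\circ(j)|^2\ge c'nF_i(I(\lambda_j,1/n)).
\end{equation}
Iterating (\ref{doubling}) gives the condition in (i), with $D$ depending on $\Lambda$. Thus $\P(\mathcal C)\to1$ in both cases, by (\ref{check}).

Since $\sum|a_k|/k\to0$, the length of $I_n$ on $\mathcal C$ is at most $C(b(\hat\delta)+\hat\sigma)$ for large $n$. By (\ref{close}), (\ref{bias}) and (\ref{Esigma}), both quantities in the theorem are $O_p(L\lambda_0^\beta+\sigma+m^{-1/2})$. We always have $\var\,x_k^\circ\le C$, so $\sigma^2\le C/K\le Cm^{-1}\log^4n$. This proves (i).

For (ii) it suffices to show that $\var\,x_k^\circ\le C/B$, because then $\sigma^2\le C/(KB)\le C/m$. Fix $i$ and omit it from the notation. Distances are taken on the circle. By (\ref{H}) and the triangle inequality, with a smaller $c'$,
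$$
|H(\lambda-\lambda_j)H(\lambda-\lambda_{j'})|\le Cn\,e^{-c'\sqrt{|j-j'|}}\,e^{-c'\sqrt{n|\lambda-\lambda_j|}}\,e^{-c'\sqrt{n|\lambda-\lambda_{j'}|}} .
$$
Summing over dyadic annuli and using (\ref{doubling}), we get
$$
\int e^{-2c'\sqrt{n|\lambda-\lambda_j|}}F(\d\lambda)\le CF(I(\lambda_j,1/n)).
$$
The Cauchy--Schwarz inequality and (\ref{lowvar}) now yield, for $j,j'$ in one band,
$$
\big|\E w^\circ(j)\overline{w^\circ(j')}\big|\le Ce^{-c'\sqrt{|j-j'|}}\,\|w^\circ(j)\|_2\|w^\circ(j')\|_2 .
$$
By the symmetry of $F$, the same bound holds for $|\E w^\circ(j)w^\circ(j')|$ with $j+j'$ in place of $|j-j'|$.

As $j\ge G\to\infty$, the covariance matrix of $w^\circ(j)\in\R^2$ is at least $\frac14\E|w^\circ(j)|^2$ times the identity. The largest canonical correlation between $w^\circ(j)$ and $w^\circ(j')$ is thus at most $Ce^{-c'\sqrt{|j-j'|}}$. For jointly Gaussian vectors, this number bounds the correlation of any two square integrable functions of them, as the Hermite expansion shows. Since $\var\log|w^\circ(j)|^2\le C$, the covariances of the variables $\log|w^\circ(j)|^2$ are summable in $j'$, uniformly in $j$. Hence $\var\,x_k^\circ\le C/B$. \hfill$\Box$

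\bigskip
\noindent{\bf Proof of Theorem \ref{power} (i).} All estimates are uniform over $\mathcal P(\delta)$, $0\le\delta\le\delta^*$. We have $m\asymp n^{2\beta/(2\beta+1)}$ and $L\lambda_0^\beta\asymp\delta_n\asymp m^{-1/2}$. We use two standard facts about regular variation, the uniform convergence theorem and Potter's bounds (Bingham et al.~(1987), Section 1.5).

\smallskip
\emph{Step 1: one band.} On $J_k$, divide $X_i$ by $(2\pi f_i(\nu_k))^{1/2}$. The normalized spectral densities are bounded away from $0$ and $\infty$ on $J_k$, uniformly in $k$. Uniformly in $k\ge K^{1/4}$, the normalized spectral matrix on $J_k$ is
$$
\frac{R+o(1)}{2\pi},\qquad R=\begin{pmatrix}1&\rho_0\\ \bar\rho_0&1\end{pmatrix}.
$$
Let ${\bf H}(\lambda)$ be the column of the $B$ functions $H(\lambda-\lambda_j)$, and put $\Gamma=(2\pi)^{-1}\int_{-\pi}^\pi{\bf H}{\bf H}^*\d\lambda$. This is a principal submatrix of a circulant matrix with eigenvalues $nh_t^2$. Its diagonal entries equal one and $\|\Gamma\|\le1+o(1)$. Therefore $\tr\,\Gamma^2\sim B$.

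The matrix with entries $\E w_i^\circ(j)\overline{w_{i'}^\circ(j')}$ equals $\int_{J_k\cup(-J_k)}{\bf H}{\bf H}^*f_{ii'}\,\d\lambda$, where $f_{ii'}$ are the normalized spectral and cross-spectral densities. Outside $J_k$ we have $\|{\bf H}\|^2\le B\ell$. Hence this matrix has bounded norm for all $k$, and for $i=i'$ its diagonal is bounded away from zero. For $k\ge K^{1/4}$ it equals $R_{ii'}\Gamma+o(1)$ in operator norm. The moments $\E w_i^\circ(j)w_{i'}^\circ(j')$ are $O(\sqrt{n\ell})$ and thus negligible.

Each band contains a single group $g$. Put $\zeta_{ik}=Q_i^\circ(g)/\E Q_i^\circ(g)-1$. The preceding bounds and Wick's formula give
\begin{equation}\label{zeta}
\|\zeta_{ik}\|_q\le C_qB^{-1/2}\ \text{ for all }k,\qquad
{\rm cov}(\zeta_{ik},\zeta_{i'k})=\frac{|R_{ii'}|^2+o(1)}B\ \text{ for }k\ge K^{1/4}.
\end{equation}
For $\zeta\ge-1/2$ we have $|\log(1+\zeta)-\zeta|\le\zeta^2$. Also $\P(\zeta_{ik}<-1/2)\le CB^{-4}$, and $\|\log(1+\zeta_{ik})\|_4\le C$ by Lemma \ref{logQ}. Hence $\|\log(1+\zeta_{ik})-\zeta_{ik}\|_2\le C/B$. It follows that $\var\,x_k^\circ\le C/B$ for all $k$, and
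$$
\var\,x_k^\circ=\frac{2(1-|\rho_0|^2)+o(1)}B,\qquad k\ge K^{1/4}.
$$
By Potter's bounds, $f_i(\nu_k)\ge n^{-D}v_i$ before the normalization, for some $D$. So $\P(\mathcal C)\to1$ by (\ref{check}).

\smallskip
\emph{Step 2: the statistic.} Let $\iota_\beta=\int|\chi(u)|u^\beta\d u$. From (\ref{chi}) and $\int\chi=0$,
$$
A:=-\int\chi(u)\log u\,\d u=\int\chi(u)(\gamma-\log u)\,\d u=\kappa_\beta+\iota_\beta .
$$
The points $\nu_{2k}/\lambda_*$ have spacing $\Delta=4\pi p/(n\lambda_*)$. Thus $a_k=\Delta(\chi(k\Delta)+o(1))/(2A+o(1))$. Since $p\sim B$, Riemann sums give
\begin{equation}\label{asym}
b(0)\sim\frac{\delta_n\iota_\beta}{2A},\qquad
\sigma^2=\frac{1-|\rho_0|^2+o(1)}B\sum a_k^2=\frac{\pi\kappa_\beta\,(1-|\rho_0|^2+o(1))}{A^2n\lambda_*}.
\end{equation}
By (\ref{Esigma}), $\E(\hat\sigma^\circ)^2=\sigma^2+o(1/m)$. By independence, $\var\big((\hat\sigma^\circ)^2\big)\le C\sum a_k^4=o(m^{-2})$. Together with (\ref{close}), this gives $\hat\sigma^2=\sigma^2+o_p(1/m)$.

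If $|\rho_0|<1$, then $\sigma^2\asymp1/m$ and $Ta^*/\sigma\to0$. By (\ref{Bik}), (\ref{third}) and (\ref{close}),
\begin{equation}\label{CLT}
(\hat\delta-\E\hat\delta^\circ)/\sigma\ \rightarrow_{\rm law}\ N(0,1),\qquad \hat\sigma/\sigma\ \rightarrow_p\ 1 .
\end{equation}

\emph{Step 3: the power.} For $\delta\ge\delta_n$, relations (\ref{bias}), (\ref{weights}) and (\ref{asym}) yield
$$
\E\hat\delta^\circ-b(0)\ \ge\ \delta(1-o(1))-2b(0)\ \ge\ \delta_n\big(\kappa_\beta/A+o(1)\big).
$$
If $|\rho_0|<1$, the right-hand side divided by $\sigma$ tends to $\tau/\sqrt{1-|\rho_0|^2}$, by (\ref{local}) and (\ref{asym}). Since $z(\alpha)\to z_\alpha$, the claim follows from (\ref{CLT}). If $|\rho_0|=1$, then $\hat\delta-\E\hat\delta^\circ$ and $\hat\sigma$ are both $o_p(\delta_n)$, and the power tends to one. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{power} (ii).} Let $\vartheta(\lambda)=2\delta_n(\gamma-\log(\lambda/\lambda_*))$, and let $\bar\vartheta$ be its truncation to $[-2L\lambda^\beta,2L\lambda^\beta]$. Put
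$$
\theta_0=\bar\vartheta/2,\qquad \theta_1=\vartheta-\bar\vartheta/2,\qquad\text{so that}\quad \theta_1-\theta_0=2\delta_n\chi(\lambda/\lambda_*).
$$
The corresponding matrices $g_0,g_1$ in (\ref{family}) define laws in $\mathcal P(0)$ and $\mathcal P(\delta_n)$, respectively. Extend them to negative $\lambda$ by conjugation.

Let $e(\lambda)=(e^{\i t\lambda})_{t\le n}\otimes I_2$ and $\Sigma(g)=\int e\,g\,e^*\d\lambda$. The covariance matrices of the sample are $\Sigma(g_0)$ and $\Sigma(g_1)$. Define
$$
U=g_0^{-1/2}(g_1-g_0)g_0^{-1/2},\qquad V=\Sigma(g_0)^{-1/2}e\,g_0^{1/2},\qquad N=\int VUV^*\d\lambda .
$$
Then $\int VV^*\d\lambda=I$ and $I+N=\Sigma(g_0)^{-1/2}\Sigma(g_1)\Sigma(g_0)^{-1/2}$. With $\mu=\tau/\sqrt{1-|\rho_0|^2}$, we shall prove that
\begin{equation}\label{N}
\|N\|\to0,\qquad \limsup\tr\,N^2\le2\mu^2 .
\end{equation}

Since $\int VV^*\d\lambda=I$, every Hermitian $U'$ satisfies
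\begin{equation}\label{KS}
\Big\|\int VU'V^*\d\lambda\Big\|\le\sup\|U'\|,\qquad \tr\Big(\int VU'V^*\d\lambda\Big)^2\le\int\tr\big(U'^2V^*V\big)\d\lambda .
\end{equation}
The block matrix with rows $(g_0,I_2)$ and $(I_2,g_0^{-1})$ is nonnegative, and $\Sigma(I_2)=2\pi I$. Taking a Schur complement gives $\Sigma(g_0)^{-1}\le(2\pi)^{-2}\Sigma(g_0^{-1})$. Hence
\begin{equation}\label{Fejer}
V^*(\lambda)V(\lambda)\le\frac n{2\pi}\,g_0^{1/2}(\lambda)\Big(\int\mathcal F_n(\lambda-x)g_0^{-1}(x)\,\d x\Big)g_0^{1/2}(\lambda),
\end{equation}
where $\mathcal F_n(x)\le C\min(n,1/(nx^2))$ is the Fej\'er probability kernel.

The eigenvalues of $g_0$ are comparable to $f$. Fix $a\in(2|d|,1)$. Potter's bounds give $f(\lambda)/f(x)\le C\max(|\lambda/x|,|x/\lambda|)^a$. For $n|\lambda|\ge1$, the region $|x-\lambda|>\varepsilon|\lambda|$ therefore contributes at most $n\,C_\varepsilon/(n|\lambda|)$ to (\ref{Fejer}). For $n|\lambda|\le1$, the whole expression is at most $Cn(n|\lambda|)^{-a}$. Using Assumption V on the region $|x-\lambda|\le\varepsilon|\lambda|$, we conclude that for $|\lambda|\le\lambda_0$
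$$
\|V^*V\|\le Cn\big(1+(n|\lambda|)^{-a}\big),\qquad\text{and}\quad \|V^*V\|\le\frac n{2\pi}(1+o(1))\ \text{ if }n|\lambda|\to\infty .
$$

The function $U$ vanishes for $|\lambda|>\lambda_0$. Write $N=N_1+N_2$, where $N_1$ is the integral over $|\lambda|\ge\varepsilon\lambda_*$. On this set $\sup\|U\|\to0$, and a $2\times2$ computation gives
$$
\tr\,U^2=(1+o(1))\frac{(\theta_1-\theta_0)^2}{2(1-|\rho_0|^2)} .
$$
By (\ref{KS}), $\|N_1\|\to0$ and
$$
\limsup\tr\,N_1^2\le\lim\frac n{2\pi}\cdot2\cdot\frac{4\delta_n^2\lambda_*\kappa_\beta}{2(1-|\rho_0|^2)}=2\mu^2 .
$$
For $u=|\lambda|/\lambda_*<\varepsilon<1/2$ we have $\|U\|\le C\delta_nu^{-C\delta_n}\log(1/u)$. Hence
$$
\tr\,N_2^2\le Cn\lambda_*\delta_n^2\int_0^\varepsilon u^{-a-C\delta_n}\log^2u\,\d u .
$$
Here $n\lambda_*\delta_n^2$ is bounded, so the upper limit of the right-hand side tends to zero with $\varepsilon$. This proves (\ref{N}).

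Let $\mu_l$ be the eigenvalues of $N$. Under $g_0$, the log-likelihood ratio is distributed as
$$
\frac12\sum_l\Big(\frac{\mu_l}{1+\mu_l}\,\epsilon_l^2-\log(1+\mu_l)\Big)
$$
with independent $N(0,1)$ variables $\epsilon_l$. By (\ref{N}), every subsequence has a further subsequence along which this converges in law to $N(-\mu_*^2/2,\mu_*^2)$ for some $0\le\mu_*\le\mu$. The Neyman--Pearson lemma and Le Cam's third lemma bound the limiting power by $\Phi(\mu_*-z_\alpha)\le\pi_\alpha$. \hfill$\Box$

\subsection{Proof of Proposition \ref{nonG}}\label{prooflin}

Put $\omega=n^{-1}\log^2n$, so that $m\omega\to0$. Let $\xi^{\rm G}$ be the Gaussian counterpart of $\xi$. We use the Lindeberg principle for multilinear forms (Rotar'~(1979), Mossel et al.~(2010)) in the following version.

Let $u(\xi)$ be a vector of at most eight forms $\sum_{s\ne t}\xi(s)^\top\Theta(s,t)\xi(t)$, with symmetric operators $\Theta$. Suppose that their \emph{influences} $\omega_s=\sum_t\|\Theta(s,t)\|^2$ satisfy $\sum_s\omega_s\le C$ and $\sup_s\omega_s\le C\omega$. If $\psi$ and its derivatives up to order three are bounded by a fixed polynomial, then
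\begin{equation}\label{inv}
|\E\psi(u(\xi))-\E\psi(u(\xi^{\rm G}))|\le C\sqrt\omega .
\end{equation}
To see this, replace the vectors $\xi(s)$ one at a time. Each form is affine in $\xi(s)$, so the Taylor terms of orders one and two have equal expectations. By Burkholder's inequality, the forms are bounded in every $L^q$, and their parts containing $\xi(s)$ have $L^q$ norm $O(\omega_s^{1/2})$. The total error is $O(\sum_s\omega_s^{3/2})=O(\sqrt\omega)$.

\smallskip
\emph{The quadratic forms.} Define $w_i^\circ(j)$ by restricting the transfer function of (\ref{Lin}) to $J_k\cup(-J_k)$, and define $\zeta_{ik}$ as before. Then $1+\zeta_{ik}=\xi^\top\Theta_{ik}\xi$, where $\Theta_{ik}$ is a nonnegative operator on $\ell^2(\Z,\R^2)$ with unit trace. By Step 1 above, $\|\Theta_{ik}\|\le C/B$. Since the spectral supports are disjoint, $\Theta_{ik}\Theta_{i'l}=0$ for $k\ne l$.

By (\ref{H}), $\int|H|\le Cn^{-1/2}\log n$. After the normalization of Step 1, every coefficient of $\xi(s)$ in $w_i^\circ(j)$ is therefore $O(\sqrt\omega)$. Thus $\|\Theta_{ik}(s,s)\|\le C\omega$, and the diagonal blocks of $\Theta_{ik}^2$ are $O(\omega/B)$.

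Let $u_{ik}$ be $\sqrt B$ times the part of $\xi^\top\Theta_{ik}\xi$ with $s\ne t$. These forms satisfy the conditions of (\ref{inv}). By the Marcinkiewicz--Zygmund inequality,
\begin{equation}\label{diag}
\|\zeta_{ik}-B^{-1/2}u_{ik}\|_q\le C_q\sqrt\omega .
\end{equation}
In particular $\|\zeta_{ik}\|_q\le C_qB^{-1/2}$, and $\max_{i,k}|\zeta_{ik}|\le1/2$ with probability tending to one. The bounds $\E|w_i(j)-w_i^\circ(j)|^2\le\ell v_i$ and $\E s_i^2=v_i$ use only second moments. Hence, with probability tending to one, $\mathcal C$ occurs and $\max_k|x_k-x_k^\circ|\le n^{-2}$.

Let $\varphi$ be a smooth compactly supported function equal to $\log(1+x)$ for $|x|\le1/2$. Put
$$
x_k^*=e_k+\varphi(B^{-1/2}u_{1k})-\varphi(B^{-1/2}u_{2k}),\qquad e_k=\log\frac{\E Q_1^\circ(g)}{\E Q_2^\circ(g)} .
$$
The numbers $e_k$ are the same in both models and satisfy the bounds in (\ref{bracket}). By (\ref{diag}) and (\ref{weights}), the statistics $\hat\delta^*,\hat\sigma^*$ computed from the $x_k^*$ differ from $\hat\delta,\hat\sigma$ by $O_p(\sqrt\omega)=o_p(m^{-1/2})$ in both models.

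\smallskip
\emph{The estimator.} Write $\varphi(B^{-1/2}u)=B^{-1/2}u+B^{-1}\psi_B(u)$. Then $\psi_B$ and its first three derivatives are $O(1+u^2)$, uniformly in $B$. Accordingly,
$$
\hat\delta^*=\bar e+m^{-1/2}Y+Y',
$$
where $\bar e$ is nonrandom, $Y$ is linear in the $u_{ik}$, and $Y'$ is $B^{-1}$ times a combination of the $\psi_B(u_{ik})$ with absolutely summable coefficients.

By the orthogonality of the $\Theta_{ik}$, the influences of $Y$ are at most $C\omega\,(m/B)\sum a_k^2\le C\omega$, and their sum is bounded. So (\ref{inv}) applies to $Y$.

Applying (\ref{inv}) to the terms of $Y'$ and to their pairwise products, we find that the mean of $Y'$ differs between the two models by $O(\sqrt\omega/B)=o(m^{-1/2})$. Its variance differs by $O(\sqrt\omega/B^2)=o(1/m)$, since $B^2\asymp\sqrt m$. In the Gaussian model, replacing $u_{ik}$ by $\sqrt B\zeta_{ik}$ changes $Y'$ by $O(\sqrt{\omega/B})$ in $L^2$ and makes the bands independent. There, $\var Y'\le C(\omega/B+1/(KB^2))=o(1/m)$.

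Thus, in both models, $Y'$ equals the same constant up to $o_p(m^{-1/2})$. By (\ref{inv}), the first relation in (\ref{CLT}) holds for (\ref{Lin}), with the centering and scaling of the Gaussian model.

\smallskip
\emph{The variance estimator.} As in (\ref{Esigma}), the differences $e_{2k}-e_{2k+1}$ and the term $\sqrt K(a^*)^2$ are negligible. Hence
$$
m(\hat\sigma^*)^2=\frac mB\sum a_k^2Y_k^2+o_p(1),\qquad Y_k=\sqrt B\,\Big(D_k^*-\frac{e_{2k}-e_{2k+1}}2\Big).
$$
Each $Y_k$ is a function of four forms $u_{il}$, with linear growth and bounded derivatives. The coefficients $ma_k^2/B$ have a bounded sum. By (\ref{inv}), the first two moments of $(m/B)\sum a_k^2Y_k^2$ differ between the models by $O(\sqrt\omega)$. In the Gaussian model this sum is bounded in $L^4$ and equals $m\sigma^2+o_p(1)$, so it equals $m\sigma^2+o(1)$ in $L^2$. The same is then true for (\ref{Lin}), which gives the second relation in (\ref{CLT}).

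Both relations in (\ref{CLT}) and $\P(\mathcal C)\to1$ thus hold in the two models, and the proposition follows. \hfill$\Box$

\section*{References}

\begin{description}
\itemsep -.04cm

\item Armstrong, T.B., Koles\'ar, M., 2018. Optimal inference in a class of regression models. Econometrica 86, 655--683.

\item Bikelis, A., 1966. Estimates of the remainder term in the central limit theorem. Litovskii Matematicheskii Sbornik 6, 323--346.

\item Bingham, N.H., Goldie, C.M., Teugels, J.L., 1987. Regular Variation. Cambridge University Press, Cambridge.

\item Coates, D.S., Diggle, P.J., 1986. Tests for comparing two estimated spectral densities. Journal of Time Series Analysis 7, 7--20.

\item Deo, R., Hurvich, C.M., Soulier, Ph., Wang, Y., 2009. Conditions for the propagation of memory parameter from durations to counts and realized volatility. Econometric Theory 25, 764--792.

\item Donoho, D.L., 1994. Statistical estimation and optimal recovery. Annals of Statistics 22, 238--270.

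\item Fokianos, K., Savvides, A., 2008. On comparing several spectral densities. Technometrics 50, 317--331.

\item Giraitis, L., Robinson, P.M., Samarov, A., 1997. Rate optimal semiparametric estimation of the memory parameter of the Gaussian time series with long-range dependence. Journal of Time Series Analysis 18, 49--60.

\item Hualde, J., 2013. A simple test for the equality of integration orders. Economics Letters 119, 233--237.

\item Ibragimov, R., M\"uller, U.K., 2010. $t$-statistic based correlation and heterogeneity robust inference. Journal of Business and Economic Statistics 28, 453--468.

\item Lavancier, F., Philippe, A., Surgailis, D., 2010. A two-sample test for comparison of long memory parameters. Journal of Multivariate Analysis 101, 2118--2136. arXiv:0907.1787.

\item Lobato, I.N., 1999. A semiparametric two-step estimator in a multivariate long memory model. Journal of Econometrics 90, 129--153.

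\item Mossel, E., O'Donnell, R., Oleszkiewicz, K., 2010. Noise stability of functions with low influences: invariance and optimality. Annals of Mathematics 171, 295--341.

\item P\"otscher, B.M., 2002. Lower risk bounds and properties of confidence sets for ill-posed estimation problems with applications to spectral density and persistence estimation, unit roots, and estimation of long memory parameters. Econometrica 70, 1035--1065.

\item Robinson, P.M., 1995. Log-periodogram regression of time series with long range dependence. Annals of Statistics 23, 1048--1072.

\item Robinson, P.M., Yajima, Y., 2002. Determination of cointegrating rank in fractional systems. Journal of Econometrics 106, 217--241.

\item Rotar', V.I., 1979. Limit theorems for polylinear forms. Journal of Multivariate Analysis 9, 511--530.

\item Shimotsu, K., 2007. Gaussian semiparametric estimation of multivariate fractionally integrated processes. Journal of Econometrics 137, 277--310.

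\item Soulier, Ph., 2009. Best attainable rates of convergence for the estimation of the memory parameter. arXiv:0906.0180.

\item Velasco, C., 1999. Non-stationary log-periodogram regression. Journal of Econometrics 91, 325--371.

\end{description}

\end{document}
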